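\documentclass[reqno, 11pt, a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\CH}{{\rm CH}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Rel}{{\rm Rel}}
\newcommand{\pr}{{\rm pr}}
\newcommand{\Sg}{\mathfrak{S}}

\begin{document}

\title{On the tautological rings of the powers of a very general curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $C$ be a very general complex curve of genus $g$. For every $n$, we determine all relations in the tautological Chow ring of $C^n$ in codimension at most $(2g + 1)/3$. They are polar coefficients of one explicit series, and they come from the lowering operator of the $\mathfrak{sl}_2$-action on the Jacobian. We also determine in every genus which higher Faber--Pandharipande cycles $Z_n \in \CH_0(C^n)$ vanish. We have $Z_n \neq 0$ if and only if $g \geq n + 2$ for $n$ even, and if and only if $g \geq n + 3$ for $n$ odd.
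\end{abstract}
\maketitle

\section*{\bf Introduction}

\subsection*{\it Cycle side} --- Let $C$ be a smooth projective curve of genus $g \geq 2$, with canonical class $K$. The tautological ring $\mathcal{R}(C^n)$ is the $\Q$-subalgebra of the Chow ring of $C^n$ generated by the diagonals and the pull-backs of $K$. Its image in cohomology is well understood, and Tavakol \cite{Tav18} found all its relations for $C$ hyperelliptic. For a very general curve it is an open problem to describe the relations ({\it cf.}~\cite{Dra26}, Section~3).

The difficulty lies in the homologically trivial classes. Put $p := K/(2g - 2)$, and for $n \geq 2$ consider the zero-cycle
\begin{equation*}
Z_n := \frac{(-1)^n}{2g - 2} \sum_{x \in K} \big([x] - p\big)^{\times n} \in \mathcal{R}^n(C^n),
\end{equation*}
where $x$ runs through a canonical divisor. For $n = 2$ this is the Faber--Pandharipande cycle. It vanishes for $g \leq 3$, and Green and Griffiths \cite{GG03} proved that it is non-zero for a very general curve of genus $g \geq 4$ (see also \cite{Yin15}). Recently Drakengren \cite{Dra26} showed that for a very general curve one has $Z_n \neq 0$ if $g \geq 2n$, and $Z_2 \times Z_2 \neq 0$ if $g \geq 8$. The same paper determines $\mathcal{R}^2(C^n)$ and $\mathcal{R}^3(C^3)$ for $g \geq 6$.

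\subsection*{\it Operator side} --- We regard a linear form on formal tautological classes as a differential operator in two functions $\varphi$ and $G$, of degree $g$ in $\varphi$. Our relations then say that the operator stays bounded when $\varphi$ and $G$ acquire certain square root singularities. On the other hand, degenerating $C$ to a tree of elliptic curves produces operators that are iterated Jacobian determinants. The problem becomes a question of invariant theory: is every bounded operator a polynomial in iterated determinants? We prove that it is, in a range.

\subsection*{\it Main results} --- In (ii), (iii) and (iv) the curve is very general over $\mathbb{C}$.

\smallskip
\noindent (i) We give an explicit series of tautological relations, valid on every curve, which we call the {\it fold relations\/} ({\it cf.}~Theorem~\ref{relations}).

\smallskip
\noindent (ii) For all $n$ and all $c \leq (2g + 1)/3$, the fold relations account for all relations in $\mathcal{R}^c(C^n)$ ({\it cf.}~Theorem~\ref{complete}).

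\smallskip
\noindent (iii) We have $Z_n \neq 0$ if and only if $g \geq n + 3$, or $g = n + 2$ and $n$ is even. In the remaining cases $Z_n$ vanishes on every curve ({\it cf.}~Theorem~\ref{FP}).

\smallskip
\noindent (iv) As an illustration, the space $\mathcal{R}^4(C^4)$ has dimension $14$ for $g = 6, 7$ and dimension $15$ for $g \geq 8$. In particular $Z_2 \times Z_2 \neq 0$ for $g \geq 6$ ({\it cf.}~Section~\ref{four}).

\smallskip
Thus the vanishing problem for $Z_n$ is solved completely. The description of $\mathcal{R}(C^n)$ in all codimensions is not obtained here ({\it cf.}~Section~\ref{final}).

Several of the tools are borrowed. The lowering operator, and its use as a source of relations, are due to Polishchuk \cite{Pol05}, \cite{Pol07}, \cite{Pol07b}. Yin \cite{Yin12} applied it to a relative Jacobian in order to obtain relations on the base, and we do so for the base $C^n$. Degenerations to curves of compact type were used to detect cycles in \cite{Fak96}, \cite{Yin15} and \cite{Dra26}. Finally, our relations resemble those obtained from pole cancellation in \cite{PPZ15} and \cite{Jan18}. We have not compared them, and they may well follow from the latter. Our point is that they are complete in the stated range.

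\subsection*{\it Notation and conventions} --- (i) Chow groups have $\Q$-coefficients. In Section~1 the base field is algebraically closed of any characteristic. Afterwards it is $\mathbb{C}$, unless stated otherwise.

\smallskip
\noindent (ii) We fix a point $x_0 \in C$ and work in the larger ring $\mathcal{R}(C^n, x_0)$, generated by $\mathcal{R}(C^n)$ and the pull-backs of $[x_0]$.

\smallskip
\noindent (iii) We use variables $z = (z_1, \ldots, z_n)$ and write $\partial_i = \partial/\partial z_i$. For $B \subset \{1, \ldots, n\}$ we put $z^B = \prod_{i \in B} z_i$ and $\partial_B = \prod_{i \in B} \partial_i$. The symmetric group is denoted by $\Sg_n$.

\section{\bf The lowering operator and the fold relations}

\noindent We first choose additive generators of $\mathcal{R}(C^n, x_0)$ and collect them in a generating series. We then integrate the flow of the lowering operator on such series. The relations appear when the flow develops a fold.

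\subsection{\it Generators} \label{generators} --- Let $\ell := \Delta - [x_0 \times C] - [C \times x_0] \in \CH^1(C \times C)$. On $C \times C^n$ we write $\ell_i$ for its pull-back from $C$ and the $i$-th factor of $C^n$. We write $\pr$ for any projection that forgets the extra factor $C$. For non-empty $B$ define
\begin{equation*}
y_B := \pr_*\Big(\frac{K}{2} \prod_{i \in B} \ell_i\Big), \qquad \Gamma_B := \pr_*\Big(\prod_{i \in B} \ell_i\Big).
\end{equation*}
The class $\Gamma_B$ is zero for $|B| = 1$, so we only use it for $|B| \geq 2$. Both classes are pulled back from $C^B$, where
\begin{equation} \label{explicit}
y_B = \frac{1}{2} \sum_{x \in K} \big([x] - [x_0]\big)^{\times B}, \qquad \Gamma_B = \sum_{\emptyset \neq I \subset B} (-1)^{|B \setminus I|} \Delta_I \times [x_0]^{\times (B \setminus I)}.
\end{equation}
Here $\Delta_I$ is the small diagonal of $C^I$. So $\Gamma_B$ is the modified diagonal of Gross and Schoen \cite{GS95}.

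A {\it monomial\/} is a formal product $\prod y_B \prod \Gamma_{B'}$ whose index sets form a partition of $\{1, \ldots, n\}$. Let $\A_n$ be the $\Q$-vector space with the monomials as a basis, and let $\A_{n, m}$ be spanned by those with $m$ factors $\Gamma$. There is an $\Sg_n$-equivariant map
\begin{equation*}
\rho \colon \A_n \to \CH(C^n), \qquad \rho(\A_{n, m}) \subset \CH^{n - m}(C^n).
\end{equation*}
We define $\A_I$ in the same way for any finite set $I$.

Since $\Delta^2 = -\Delta_*K$, the ring $\mathcal{R}(C^n, x_0)$ is spanned by external products of push-forwards of $[C]$, $K$ and $[x_0]$ under small diagonals. Inverting (\ref{explicit}), we find
\begin{equation} \label{decomposition}
\mathcal{R}(C^n, x_0) = \bigoplus_{I \sqcup I' \sqcup I'' = \{1, \ldots, n\}} \rho(\A_I) \times [x_0]^{\times I'} \times [C]^{\times I''}.
\end{equation}
The sum is direct, because the projectors $\ell$, $[C \times x_0]$ and $[x_0 \times C]$, applied factor by factor, separate its terms. Hence the relations in $\mathcal{R}(C^n, x_0)$, and so in its subring $\mathcal{R}(C^n)$, are known once the kernels of the maps $\rho$ are known.

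\subsection{\it Definition} \label{fold} --- For power series $\varphi$ and $G$ in $z$, with $\varphi(0)$ invertible, put
\begin{equation*}
E(\varphi, G) := \sum \prod_B (\partial_B \log \varphi)(0) \, y_B \prod_{B'} (\partial_{B'} G)(0) \, \Gamma_{B'},
\end{equation*}
the sum being over all monomials of $\A_n$. Take $h, \alpha, \beta, \gamma \in \Q[z]$ with $h(0) = 0$, and a variable $t$. Set
\begin{equation} \label{foldform}
\sigma := (t^2 + 2h)^{1/2} = t + \frac{h}{t} - \frac{h^2}{2t^3} + \cdots, \qquad \varphi := \sigma e^{\alpha \sigma}, \qquad G := \beta \sigma^3 + \gamma.
\end{equation}
Then $E(\varphi, G) \in \A_n[t, t^{-1}]$. The {\it fold relations\/} in genus $g$ are its coefficients of $t^{-r}$ for $r > g$. We denote by $\Rel \subset \A_n$ their span, taken over all choices of $h, \alpha, \beta, \gamma$.

\medskip
The space $\Rel$ is stable under $\Sg_n$. By rescaling $\beta$ and $\gamma$ we see that it is the direct sum of its intersections with the $\A_{n, m}$.

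\subsection{\it Theorem} \label{relations} --- {\it For every pointed curve $(C, x_0)$ of genus $g$ we have $\rho(\Rel) = 0$.}

\medskip
We need some notation for the proof. Let $J$ be the Jacobian, and let $\iota \colon C \to J$ be the embedding based at $x_0$. Let $L \in \CH^1(C \times J)$ be the class of the Poincar\'e bundle, trivial along $x_0 \times J$, so that $({\rm id} \times \iota)^*L = \ell$. By \cite{Bea86} we can write $[N]_*[\iota(C)] = \sum_j N^{2 + j} [C]_{(j)}$ for $N \in \mathbb{Z}$. The lowering operator on $\CH(J \times C^n)$ is
\begin{equation*}
f(a) := -[C]_{(0)} * a,
\end{equation*}
where `$*$' is the Pontryagin product along $J$. It lowers the codimension by one, so it is nilpotent.

Adjoin commuting variables $\tau_1, \ldots, \tau_n$ with $\tau_i^2 = 0$ to the Chow rings. A power series $F(w, z)$ gives a class on $C \times J \times C^n$, by substituting $w = L$ and $z_i = \tau_i \ell_i$. With $\eta := K/2 + [x_0]$, we put
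\begin{equation*}
P(F) := \pr_*(F), \qquad Q(F) := \pr_*(\eta F).
\end{equation*}
Note that $P$ kills $1$, $w$ and the $z_i$, while $Q(1) = g$. We allow coefficients in $\Q[\lambda][[v]]$, and require $F(0, 0)$ to be divisible by $v$ whenever we exponentiate $Q(F)$. In this section a prime denotes the derivative in the first variable. The next lemma is a form of Polishchuk's formula \cite{Pol07b}, and we include the short proof.

\subsection{\it Lemma} \label{operator} --- {\it Let $F(w, z)$ and $G(w, z)$ be series with $G'(0, 0) = 0$, and put $\Psi = \exp\big(P(G) + Q(F)\big)$. Then}
\begin{equation*}
f(\Psi) = \Big(-\frac{1}{2} P(G'^2) + Q(G'' - G'F')\Big) \Psi.
\end{equation*}

\begin{proof}
Let $t_N \colon C \times J \to J$ be the map $(x, a) \mapsto a + N\iota(x)$. Then $-f(\Psi)$ is the coefficient of $N^2$ in $\pr_* t_N^* \Psi$. Put $H = G + \eta F$, so that $\Psi = \exp P(H)$. Write $x'$ for the variable of integration in $P$. Under $t_N$ the class $L$ becomes $L + N\ell(x, x')$, whence
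\begin{equation*}
t_N^* P(H) = P(H) + N H_1 + N^2 H_2 + \cdots, \qquad H_1 = \int_{x'} H' \ell, \quad H_2 = \frac{1}{2} \int_{x'} H'' \ell^2.
\end{equation*}
The classes $L$, $\ell_i$ and $\eta$ restrict to zero at $x_0$, and $G'(0, 0) = 0$. So $H'$ restricts to zero at $x_0$. It follows that $H_1 = H' - [x_0] P(H')$, and that $H_1^2 = H'^2 = G'^2 + 2\eta G'F'$. Further $\int_x \ell^2 = -2\eta$ and $\eta^2 = 0$, so that $\pr_* H_2 = -Q(G'')$. The coefficient we want is $\pr_*(H_2 + H_1^2/2) \Psi$, which gives the formula.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{relations}]
We first integrate the flow of $f$. Let $G_0(s, z)$ and $F_0(s, z)$ be series with $G_0'(0, 0) = 0$, $G_0''(0, 0) = v$ and $F_0(0, 0) = 0$. The change of variable $w = s + \lambda G_0'(s, z)$ is invertible over $\Q[\lambda][[v]]$. Define
\begin{equation*}
G_\lambda(w, z) := G_0(s, z) + \frac{\lambda}{2} G_0'(s, z)^2, \qquad F_\lambda(w, z) := F_0(s, z) + \log\big(1 + \lambda G_0''(s, z)\big).
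\end{equation*}
By the chain rule we have $G_\lambda'(w, z) = G_0'(s, z)$, and
\begin{equation*}
\partial_\lambda G_\lambda = -\frac{1}{2} G_\lambda'^2, \qquad \partial_\lambda F_\lambda = G_\lambda'' - G_\lambda' F_\lambda'.
\end{equation*}
By Lemma~\ref{operator}, the class $\Psi_\lambda = \exp\big(P(G_\lambda) + Q(F_\lambda)\big)$ satisfies $\partial_\lambda \Psi_\lambda = f(\Psi_\lambda)$. Therefore
\begin{equation} \label{flow}
\Psi_1 = e^f \Psi_0.
\end{equation}

Now take $h, \alpha, \beta, \gamma$ as in Definition~\ref{fold}. The fold relations depend polynomially on their coefficients, so we may assume that $\beta(0) \neq 0$. Put $b = -3\beta$, $b_0 = b(0)$ and $t = b_0(1 + v)$. Define
\begin{gather*}
\tilde\sigma := \frac{s + b_0 t}{b}, \qquad G_0 := \int_0^s \Big(\frac{\tilde\sigma^2 - t^2}{2} - h - s\Big) ds, \\
F_0 := \alpha \tilde\sigma - \alpha(0) t + \log(b/b_0).
\end{gather*}
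These series satisfy the conditions above, and their coefficients are polynomials in $t$. The class $P(G_0) + Q(F_0)$ has positive codimension, so it is nilpotent. Hence the right-hand side of (\ref{flow}) is a polynomial in $t$.

For $\lambda = 1$ we have $\tilde\sigma = (t^2 + 2h + 2w)^{1/2}$ and $1 + G_0'' = \tilde\sigma/b$. Also $G_1' = w - s = w - b\tilde\sigma + b_0 t$. Thus
\begin{equation*}
F_1 = \log(\tilde\sigma/b_0) + \alpha\tilde\sigma - \alpha(0) t, \qquad G_1 = \beta \tilde\sigma^3 + \frac{w^2}{2} + b_0 t w + k(z).
\end{equation*}
Evaluating the last equation at $s = 0$ shows that the coefficients of $k(z)$ are polynomials in $t$. Multiply (\ref{flow}) by $\exp P(\gamma - k)$ and restrict to $0 \times C^n$, which amounts to setting $w = 0$. On the left, the coefficient of $\tau_1 \cdots \tau_n$ is
\begin{equation*}
(t/b_0)^g \, \rho\big(E(\varphi, G)\big),
\end{equation*}
with $\varphi$ and $G$ as in (\ref{foldform}). The first factor comes from the constant term of $F_1$. So this Laurent polynomial in $t$ has the same expansion at $t = b_0$ as a polynomial. Its polar part is therefore zero.
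\end{proof}

\subsection{\it Examples} --- For $g = 3$ and $n = 2$, take $h = z_1 + z_2$ and $\alpha = \beta = \gamma = 0$. The coefficient of $t^{-4}$ is $y_1 y_2 - 2y_{12}$, and we recover $Z_2 = 0$. For $g = 2$ and $n = 3$, take $h = z_1 + z_2 + z_3$, $\beta = 1$ and $\alpha = \gamma = 0$. The coefficient of $t^{-3}$ gives
\begin{equation*}
\Gamma_{123} = \Gamma_{12} y_3 + \Gamma_{13} y_2 + \Gamma_{23} y_1.
\end{equation*}
This is the vanishing of the modified diagonal based at a Weierstrass point \cite{GS95}.

\section{\bf Trees of elliptic curves}

\noindent In this section we construct linear forms on $\A_n$ that vanish on every relation of a very general pointed curve. They are best written as differential operators.

\subsection{\it Operators} --- By an {\it operator\/} we mean a polynomial in $\varphi^{\pm 1}$, the partial derivatives of $\varphi$, and the partial derivatives of $G$ of order at least $2$. We call the indices of the derivatives {\it letters}, and the degree in $\varphi$ the {\it genus}. The formula
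\begin{equation*}
A(\varphi, G)(0) = \big\langle A, E(\varphi, G) \big\rangle
\end{equation*}
identifies the dual space $\A_{n, m}^*$ with the space of operators of genus $0$ and degree $m$ in $G$, in which each of the letters $1, \ldots, n$ occurs exactly once.

\subsection{\it Definition} --- We define {\it trees\/} recursively, as the operators
\begin{equation} \label{tree}
T = \varphi \cdot \det(\partial_{i_a} X_b)_{1 \leq a, b \leq q}, \qquad q \geq 0,
\end{equation}
where each $X_b$ is either a tree or a first derivative $\partial_j G$. Let $\W$ be the $\Q$-algebra generated by all trees, and put
\begin{equation*}
W_r := \{A \in \A_{n, m}^* : \varphi^r A \in \W\}.
\end{equation*}

\medskip
For example $\varphi$, $\varphi \partial_i \varphi$ and $\varphi \partial_i \partial_j G$ are trees. In particular $W_r \subset W_{r + 1}$. The ring $\W[\varphi^{-1}]$ is stable under differentiation, so it contains all operators. Hence $W_r = \A_{n, m}^*$ for large $r$. By induction, a tree of genus $r$ with $n$ derivatives and degree $m$ in $G$ satisfies $r - n + 2m = 1$. It follows that $\varphi^r W_r$ is spanned by products of exactly $r - n + 2m$ trees.

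\subsection{\it Proposition} \label{degeneration} --- {\it For a very general pointed curve of genus $g$, every element of $W_g$ vanishes on $\ker(\rho) \cap \A_{n, m}$.}

\begin{proof}
We use two standard facts on a cycle in a smooth projective family ({\it cf.}~\cite{Voi14}, Section~3.1). The locus of fibres on which it vanishes is a countable union of closed subsets. If this locus is the whole base, then the cycle vanishes over a dense Zariski open subset.

Let $R \in \ker(\rho) \cap \A_{n, m}$. As $\A_n$ is countable, the first fact shows that $R$ is a relation on every smooth pointed curve of genus $g$. The formulas (\ref{explicit}) make sense on a stable pointed curve $C_0$, with $K \in \CH_0(C_0)$ the class of the dualizing sheaf. Apply the second fact to a smoothing of $C_0$ and specialize (\cite{Ful98}, Section~20.3). We find that $R$ gives zero in $\CH_m(C_0^n)$.

Let $T = T_1 \cdots T_d$ be a product of trees in $\varphi^g W_g$, where $d = g - n + 2m$. The construction (\ref{tree}) is used $g$ times in $T$, and we call these occurrences {\it vertices}. Fix an elliptic curve $D$, with flat coordinate $x$, and take a copy $D_\nu$ with origin $o_\nu$ for each vertex $\nu$. Whenever an entry $X_b$ at $\nu$ is a tree, with outermost vertex $e$, we glue $o_e$ to a point $b_e \in D_\nu$. We glue the origins of the $d$ outermost vertices to a rational curve that carries $x_0$, and contract this curve if $d = 1$. For general $b = (b_e) \in D^{g - d} = D^{n - 2m}$ the result is a stable pointed curve $C_0$ of genus $g$. In $\CH_0(C_0)$ we have
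\begin{equation} \label{halfK}
K/2 = \sum_\nu [o_\nu] - [x_0].
\end{equation}

Each letter belongs to one vertex $\nu$. It is either one of the $i_a$ in (\ref{tree}), or the letter $j$ of an entry $\partial_j G$. We attach to it the form $dx$ in the first case, and $d\bar{x}$ in the second. Call these forms $\omega_1, \ldots, \omega_n$. Map each factor of $C_0^n$ onto the component of its letter, by contracting the other components. The image of $R$, computed with (\ref{halfK}), is the fibre over $b$ of a cycle $\mathcal{Z}$ on $D^{n - 2m} \times D^n$. It vanishes for general $b$. By the second fact above, the class
\begin{equation*}
\mathcal{Z}^*(\omega_1 \wedge \cdots \wedge \omega_n) \in H^{n - 2m}(D^{n - 2m}, \mathbb{C})
\end{equation*}
vanishes on a dense Zariski open subset. So its coefficient of $\bigwedge db_e$ is zero. This coefficient is a linear form in $R \in \A_{n, m}$, and it remains to identify it with a non-zero multiple of $\varphi^{-g} T$.

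We evaluate it on $E(\varphi, G)$. To keep track of signs, take odd variables $\epsilon_1, \ldots, \epsilon_n$ and use the even forms $\epsilon_i \omega_i$. We discard all $d\bar{b}_e$. The terms of (\ref{explicit}) and (\ref{halfK}) that involve $x_0$ contribute nothing. At $o_\nu$, the vector $(\epsilon_i \omega_i)_i$ pulls back to a vector $z_\nu$. Its entry is $\epsilon_i db_e$ if $i$ is a letter of the first kind and $o_\nu$ is contracted to $b_e$ on the component of $i$. All its other entries are zero. On $D_\nu$ we must add the entries $\epsilon_i dx$ and $\epsilon_j d\bar{x}$ for the letters of $\nu$. Put $\delta_\nu = \sum_a \epsilon_{i_a} \partial_{i_a}$. Then the integral of $G$ over $D_\nu$ is $\kappa \sum_j (\delta_\nu \partial_j G)(z_\nu) \epsilon_j$, where $\kappa \neq 0$ is a constant and $j$ runs through the letters of the second kind at $\nu$. So up to sign we need the coefficient of $\prod \epsilon_i \prod db_e$ in
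\begin{equation*}
\varphi(0)^{-g} \prod_\nu \Big(\varphi \prod_j \big(1 + \kappa (\delta_\nu \partial_j G) \epsilon_j\big)\Big)(z_\nu).
\end{equation*}
Let $\Theta_\nu$ be the product of the factors belonging to $\nu$ and to all vertices nested in it, viewed as a function of $z_\nu$. By Taylor's formula,
\begin{equation*}
\Theta_\nu = \varphi \prod_j \big(1 + \kappa (\delta_\nu \partial_j G) \epsilon_j\big) \prod_e \big(\Theta_e + (\delta_\nu \Theta_e) db_e\big),
\end{equation*}
with $e$ running through the vertices glued to $D_\nu$. To obtain all $\epsilon_j$ and $db_e$, we must take the second summand in each bracket. The coefficient of $\prod_a \epsilon_{i_a}$ in $\prod_b \delta_\nu X_b$ is the determinant in (\ref{tree}). By induction the result is $\pm \kappa^m (\varphi^{-g} T)(0)$.
\end{proof}

\section{\bf Completeness of the fold relations}

\noindent For a very general pointed curve we now have inclusions
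\begin{equation} \label{sandwich}
W_g \subset \ker(\rho)^\perp \subset \Rel^\perp
\end{equation}
in $\A_{n, m}^*$. The rest of the argument compares the two outer terms, and involves no more cycles.

\subsection{\it Theorem} \label{complete} --- {\it Let $(C, x_0)$ be a very general pointed curve of genus $g$. If $3n \leq 2g + 4m + 1$, then $\ker(\rho) \cap \A_{n, m} = \Rel \cap \A_{n, m}$. In particular, for all $n$ and all $c \leq (2g + 1)/3$, the fold relations give all relations in $\mathcal{R}^c(C^n, x_0)$ by means of {\rm (\ref{decomposition})}.}

\medskip
We show that any failure is visible on operators that are symmetric in many letters, and then we treat such operators. Below $\Sg_k \subset \Sg_n$ permutes the last $k$ letters.

\subsection{\it Proposition} \label{symmetry} --- {\it Suppose that $k := g - n + 2m + 1$ is positive. If $k > n$, then $W_g = \A_{n, m}^*$. Otherwise every irreducible $\Sg_n$-constituent of $\A_{n, m}^*/W_g$ has a non-zero vector fixed by $\Sg_k$.}

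\begin{proof}
It suffices to consider $W_r/W_{r - 1}$ for $r > g$. This space is spanned by products of $d = r - n + 2m \geq k$ trees. Fix such a product. Let $O$ be the set of all letters $i_a$ at its $d$ outermost vertices, and let $X_1, \ldots, X_{|O|}$ be all the entries at these vertices. The product equals $\varphi^d \Phi$, where $\Phi$ is a linear combination of the expressions $\prod_{i \in O} \partial_i X_{\pi(i)}$, with $\pi$ a bijection.

The formal span of these expressions is the regular representation of the symmetric group of $O$. Its isotypic component of type $\mu$ lies in the two-sided ideal generated by the column antisymmetrizer of $\mu$. This ideal is spanned by products of $\mu_1$ minors of the matrix $(\partial_i X_b)$, where $\mu_1$ is the number of columns of $\mu$. Now $\varphi$ times a minor is a tree. Therefore the components of $\varphi^d \Phi$ with $\mu_1 < d$ lie in $\varphi \W$, and they vanish in $W_r/W_{r - 1}$. A representation of type $\mu$ with $\mu_1 \geq d$ is spanned by vectors that are each symmetric in some $d$ letters. Hence $W_r/W_{r - 1}$ is spanned by such vectors, and it is zero if $d > n$.
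\end{proof}

\subsection{\it Lemma} \label{koszul} --- {\it Let $F(x; x^1, \ldots, x^l)$ be a polynomial in $l + 1$ vectors, homogeneous of degree $N \geq l$ in $x$ and linear in each $x^i$. Suppose that $F$ vanishes whenever some $x^i$ equals $x$. Then $F$ is a linear combination of products $M(x) \prod_{i = 1}^l (x_{a_i} x^i_{b_i} - x_{b_i} x^i_{a_i})$, with $M$ a monomial of degree $N - l$.}

\begin{proof}
Both the hypothesis and the conclusion define representations of the general linear group. So we may assume that $F$ is a highest weight vector. By Pieri's rule, its total degree in the first coordinates $x_1, x^1_1, \ldots, x^l_1$ is at least $N$. Its restriction to $x^1_1 = \cdots = x^l_1 = 0$ therefore has the form $x_1^N F_0(x^1, \ldots, x^l)$. Since $F$ is unchanged when we subtract multiples of $x$ from the $x^i$, we get
\begin{equation*}
F = x_1^{N - l} F_0(x_1 x^1 - x^1_1 x, \ldots, x_1 x^l - x^l_1 x). \qedhere
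\end{equation*}
\end{proof}

\subsection{\it Proposition} \label{invariants} --- {\it Let $A \in \A_{n, m}^*$ vanish on the fold relations and be fixed by $\Sg_k$. If $g + 2m \geq 2n - k$, or if $k = n$, then $A \in W_g$.}

\begin{proof}
Put $j = n - k$. Let $T$ be obtained from $\varphi^g A$ by replacing each of the last $k$ letters with a new letter $0$. We recover $\varphi^g A$ from $T$ by polarization, which preserves $\W$. So we have to show that $T \in \W$.

\smallskip
\noindent {\it Step 1: a change of variables.} Let $Z$, $\Pi$ and $Y$ be functions of $(s, z_1, \ldots, z_j)$ with $\partial_s Y = \Pi \, \partial_s Z$. Put
\begin{equation*}
z_0 = Z, \qquad \varphi = \partial_s Z, \qquad G = Y.
\end{equation*}
Every germ $(\varphi, G)$ with $\varphi \neq 0$ arises in this way. Write $\tilde\partial_i$ for the derivative in $z_i$ at constant $s$. Then
\begin{equation*}
\partial_0 = \varphi^{-1} \partial_s, \quad \partial_i = \tilde\partial_i - (\tilde\partial_i Z) \partial_0, \quad \partial_0 G = \Pi, \quad \partial_i G = \tilde\partial_i Y - \Pi \, \tilde\partial_i Z.
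\end{equation*}
Let $U$ be the set consisting of $Z^{(r)} = \partial_s^r Z$ and $\Pi^{(r)} = \partial_s^r \Pi$ for $r \geq 0$. The jets $\xi_B := \tilde\partial_B \xi$, for $\xi \in U \cup \{Y\}$ and $B \subset \{1, \ldots, j\}$, are independent variables. The operator $T$ is a polynomial in them and in $1/Z^{(1)}$.

We claim that $T$ has no pole along $Z^{(1)} = 0$. Otherwise, choose polynomials $Z, \Pi, Y$ such that at the origin $Z^{(1)} = 0$, while $Z^{(2)}$ and the leading coefficient of the pole are non-zero. Then $T$ is unbounded along the $s$-axis. By the Morse lemma with parameters, there are local coordinates $(\sigma, z_1, \ldots, z_j)$ in which $z_0 = \sigma^2 + Z_*(z_1, \ldots, z_j)$. Every holomorphic germ can be written as $f_0(z) + \sigma f_1(z)$, where now $z = (z_0, \ldots, z_j)$. Since $\varphi/\sigma$ is a unit, we have $\varphi = \sigma e^{f_0 + \sigma f_1}$. Replacing $\sigma$ with $\sigma e^{f_0}$, we get $\varphi = \sigma e^{\alpha\sigma}$, with $\sigma^2$ and $\alpha$ holomorphic in $z$. Since $\partial_s Y$ vanishes along $\sigma = 0$, we also have $G = \beta\sigma^3 + \gamma$, with $\beta$ and $\gamma$ holomorphic in $z$.

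So at each nearby point with $\sigma \neq 0$ we are in the situation (\ref{foldform}), with $t$ the value of $\sigma$. As $A$ kills the fold relations, the value of $T$ is $e^{g\alpha\sigma}$ times a fixed polynomial in $\sigma$ and the jets of $\sigma^2, \alpha, \beta, \gamma$. It is thus bounded, which proves the claim.

\smallskip
\noindent {\it Step 2: leading terms.} An operator does not change if we translate $z_0$, or add an affine function to $G$. So $T$ does not involve the variables $Z$, $Y$ and $Y_{\{i\}}$. It is also invariant under $(\Pi, Y) \mapsto (\Pi + c, Y + cZ)$, so it is determined by its restriction to the locus where the undifferentiated variable $\Pi$ is zero. This restriction is a sum $\sum_\pi T_\pi$ over the partitions $\pi$ of $\{1, \ldots, j\}$. Here $T_\pi$ is linear in the variables $\xi_B$ for each block $B$ of $\pi$, with coefficients in the polynomial ring
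\begin{equation*}
S := \Q[\partial_s \xi : \xi \in U].
\end{equation*}

Choose $\pi$ with the least number of blocks such that $T_\pi \neq 0$, and let $B$ be a block. The substitution $s \mapsto s + c z^B$ leaves $\varphi$ and $G$ unchanged as functions of $z$. Hence $T$ is killed by the derivation that sends $\xi_{B'}$ to $\tilde\partial_{B' \setminus B} \partial_s \xi$ if $B \subset B'$, and to zero otherwise. Consider the resulting terms that belong to the partition $\pi \setminus \{B\}$. Those with $B' \neq B$ would come from partitions with fewer blocks than $\pi$, so they do not occur. Note that $\partial_s Y = 0$ where $\Pi = 0$. We conclude that $T_\pi$ vanishes under the substitution
\begin{equation} \label{contraction}
Y_B \mapsto 0, \qquad \xi_B \mapsto \partial_s \xi \quad (\xi \in U).
\end{equation}

Split $T_\pi$ according to the set of blocks that carry the variable $Y$. Consider a piece with $y$ such blocks and $l$ other blocks. The former have size at least $2$, so $l \leq j - 2y$. The operator $T$ has degree $m$ in $(\Pi, Y)$, and degree $g - k$ under $(Z, \Pi) \mapsto (cZ, \Pi/c)$. Hence the coefficients of our piece have degree
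\begin{equation*}
N = g - k + 2(m - y) - l \geq g + 2m - k - j
\end{equation*}
in $S$. If $g + 2m \geq 2n - k = k + 2j$, this gives $N \geq j$. If $k = n$, then $N \geq j$ holds trivially. By (\ref{contraction}) and Lemma~\ref{koszul}, the piece is a linear combination of products
\begin{equation} \label{leading}
M \cdot \prod_{l \text{ blocks}} \big((\partial_s \xi) \xi'_B - (\partial_s \xi') \xi_B\big) \cdot \prod_{y \text{ blocks}} Y_B.
\end{equation}
Here $\xi, \xi' \in U$ depend on the block, and $M \in S$ is a monomial of degree $N - l \geq \sum_{B \in \pi} (|B| - 1)$.

\smallskip
\noindent {\it Step 3: lifting to trees.} Define
\begin{equation*}
\{\xi, X\}_i := \varphi (\partial_0 \xi \, \partial_i X - \partial_i \xi \, \partial_0 X) = \partial_s \xi \, \tilde\partial_i X - \tilde\partial_i \xi \, \partial_s X.
\end{equation*}
Since $\partial_s = \varphi\partial_0$, every element of $U$ other than $Z$ and $\Pi = \partial_0 G$ is a tree. In particular $S \subset \W$. Also $\{Z, X\}_i = \varphi \partial_i X$. So for a block $B = \{i_1, \ldots, i_q\}$ and elements $\xi, \xi', \xi_2, \ldots, \xi_q \in U$, the expressions
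\begin{equation*}
\{\xi_q, \ldots \{\xi_2, \{\xi, \xi'\}_{i_1}\}_{i_2} \ldots\}_{i_q} \quad (q \geq 1), \qquad \{\xi_q, \ldots \{\xi_2, \partial_{i_1} G\}_{i_2} \ldots\}_{i_q} \quad (q \geq 2)
\end{equation*}
lie in $\W$. They are polynomials in the jets. Where $\Pi = 0$, their terms with a single block are
\begin{equation*}
\partial_s \xi_2 \cdots \partial_s \xi_q \big((\partial_s \xi) \xi'_B - (\partial_s \xi') \xi_B\big) \qquad \text{and} \qquad \partial_s \xi_2 \cdots \partial_s \xi_q \, Y_B.
\end{equation*}
The monomial $M$ has enough factors to give $|B| - 1$ of them to each block $B$. Hence (\ref{leading}) is the $\pi$-component of an element of $\W$, whose other components belong to partitions strictly finer than $\pi$. Its genus, its number of letters $0$ and its degree in $G$ are those of $T$, since they can be read off from any term by rescaling $s$, $z_0$ and $G$.

Subtracting such elements from $T$, we remove $T_\pi$ and change only components with more blocks. The difference is still an operator without pole, which is all that Steps 2 and 3 used. After finitely many repetitions we reach zero.
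\end{proof}

\begin{proof}[Proof of Theorem~\ref{complete}]
We may assume that $n \geq 1$. Put $k = g - n + 2m + 1$. The hypothesis says that $g + 2m \geq 2n - k$, and it implies that $k \geq 1$. Suppose that $\Rel^\perp/W_g \neq 0$. By Proposition~\ref{symmetry} we have $k \leq n$, and this quotient has a non-zero vector fixed by $\Sg_k$. We lift it to a fixed vector of $\Rel^\perp$, and obtain a contradiction with Proposition~\ref{invariants}. So both inclusions in (\ref{sandwich}) are equalities.

For the last statement, a space $\A_{n', m}$ contributes to codimension $c$ in (\ref{decomposition}) only if $n' - m \leq c$. Then $3n' - 4m \leq 3c \leq 2g + 1$.
\end{proof}

\section{\bf The higher Faber--Pandharipande cycles}

\noindent The cycle $Z_n$ is symmetric in all its factors. So we can use the case $k = n$ of Proposition~\ref{invariants}, which puts no restriction on the genus.

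\subsection{\it Theorem} \label{FP} --- {\it Let $g \geq 2$ and $n \geq 2$.}

\smallskip
\noindent (i) {\it If $g \leq n + 1$, or if $g = n + 2$ and $n$ is odd, then $Z_n = 0$ for every curve of genus $g$, in any characteristic.}

\smallskip
\noindent (ii) {\it In all other cases $Z_n \neq 0$ for a very general complex curve of genus $g$.}

\begin{proof}
The substitution $y_B \mapsto q_{|B|}$ identifies the $\Sg_n$-invariants of $\A_{n, 0}$ with the part of degree $n$ of $\Q[q_1, q_2, \ldots]$, where $\deg q_i = i$. Put $q_0 = g - 1$, and think of the $q_i$ as the moments of a measure of mass $g - 1$. Since $y_{\{i\}} = (g - 1)(p - [x_0])$, the cycle $(-1)^n (g - 1) Z_n$ is the image under $\rho$ of the central moment
\begin{equation*}
m_n := \sum_{i = 0}^n \binom{n}{i} q_i \Big(\!-\frac{q_1}{g - 1}\Big)^{n - i}.
\end{equation*}
If all symmetric elements of $W_g$ vanish on $m_n$, then $m_n \in \Rel$ by Proposition~\ref{invariants}. In this case $Z_n = 0$ on every curve, by Theorem~\ref{relations}. Otherwise $Z_n \neq 0$ on a very general curve, by Proposition~\ref{degeneration}.

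Put $d = g - n$. A symmetric operator is determined by its values on functions of one variable. In one variable, the non-zero trees without $G$ are the $u_r := (\varphi \partial_0)^r \varphi$. So the symmetric part of $\varphi^g W_g$ is spanned by the polarizations of the products
\begin{equation*}
u_{r_1} \cdots u_{r_d}, \qquad r_1 + \cdots + r_d = n, \quad r_i \geq 0.
\end{equation*}
There are none if $d \leq 0$, which proves (i) in this case.

Let $\log \varphi = \sum F_i z_0^i$, with $z_0 = z_1 + \cdots + z_n$. Then $E(\varphi, 0)$ corresponds to $n!$ times the part of degree $n$ of $\exp(\sum_{i \geq 1} F_i q_i)$. Moreover $u_r(0)$ is the coefficient of $b_1 \cdots b_r$ in
\begin{equation*}
\varphi(0) \varphi(b_1) \varphi(b_1 + b_2) \cdots \varphi(b_1 + \cdots + b_r).
\end{equation*}
Up to the factor $n!$, the linear form given by $u_{r_1} \cdots u_{r_d}$ is therefore the following. Substitute for the $q_i$ the moments of the measure
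\begin{equation} \label{measure}
-\delta_0 + \sum_{a = 1}^d \sum_{l = 0}^{r_a} \delta_{b_{a, 1} + \cdots + b_{a, l}},
\end{equation}
which has mass $g - 1$, and take the coefficient of the product of all $b_{a, l}$.

We compute this for $u_n u_0^e$, where $e = d - 1 = g - n - 1$. The measure has mass $e$ at $0$, and mass $1$ at $b_1 + \cdots + b_l$ for $1 \leq l \leq n$. Subtract the mean from the $l$-th point. The coefficient of $b_i$ becomes $(e + i - 1)/(g - 1)$ for $i \leq l$, and $-(n - i + 1)/(g - 1)$ for $i > l$. Write $(e)_l = e(e + 1) \cdots (e + l - 1)$. The coefficient of $b_1 \cdots b_n$ in $m_n$ is then $n! \, \Sigma/(g - 1)^n$, with
\begin{equation*}
\Sigma = (-1)^n (e - 1) \, n! + \sum_{l = 0}^n (-1)^{n - l} (e)_l (n - l)!.
\end{equation*}
The $l$-th term of the sum is $(a_l - a_{l - 1})/g$, where $a_l = (-1)^{n - l} (e)_{l + 1} (n - l)!$. So the sum telescopes, and we obtain
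\begin{equation} \label{value}
\Sigma = \frac{g - 1}{g} \big((e)_n + (-1)^n e \, n!\big).
\end{equation}

For $d = 1$ the only product is $u_n$, and $\Sigma = 0$. For $d \geq 3$ we have $(e)_n > e \, n!$, and $\Sigma \neq 0$. For $d = 2$, the measure (\ref{measure}) of $u_r u_{n - r}$ differs from that of $u_n u_0$ by a translation, a renumbering and sign changes of the variables. Central moments are invariant under translation. So all products give the same value up to sign, and by (\ref{value}) this value is zero exactly when $n$ is odd.
\end{proof}

\subsection{\it Example: zero-cycles on \texorpdfstring{$C^4$}{C4}} \label{four} --- Let $C$ be very general of genus $g \geq 6$, so that Theorem~\ref{complete} applies in codimension $4$. The space $\mathcal{R}^4(C^4)$ is spanned by the $15$ external products of $p, Z_2, Z_3, Z_4$, one for each partition of $\{1, 2, 3, 4\}$. Their formal expansions in (\ref{decomposition}) are linearly independent, by triangularity. Let $Z_{2, 2}$ be the sum of the three products of the form $Z_2 \times Z_2$.

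Give $h$ weight $2$ and $\alpha$ weight $-1$. The coefficient of $t^{-r}$ in $E(\sigma e^{\alpha\sigma}, 0)$ has weight $r$. For $n \leq 4$ and $r \geq 7$, this forces $n = 4$ and $r \leq 8$, and the coefficient is a multiple of $\alpha(0)^{8 - r} \prod_i \partial_i h(0)$. So there are no relations for $g \geq 8$. For $g = 6, 7$ all relations are symmetric elements of $\A_4$, and among our $15$ classes they can only involve $Z_4$ and $Z_{2, 2}$. As $Z_4 \neq 0$, there is at most one such relation.

For $g = 7$, the coefficient of $t^{-8}$ is proportional to the fourth elementary symmetric function with power sums $q_i/2$. It is invariant under translation because $q_0/2 = 3$, and it gives $m_2^2 = 4m_4$. For $g = 6$, the proof above shows that it is enough to test polynomials in the central moments on $u_4 u_0$. The coefficient of $b_1 b_2 b_3 b_4$ is $192/125$ in $m_4$, and $136/25$ in $m_2^2$. Since $\rho(m_2^2) = (g - 1)^2 Z_{2, 2}/3$, the relations are
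\begin{equation*}
17 Z_4 = 8 Z_{2, 2} \quad (g = 6), \qquad 2 Z_4 = Z_{2, 2} \quad (g = 7).
\end{equation*}
This proves statement (iv) of the introduction.

\subsection{\it Final remarks} \label{final} --- For $n \geq g + 2m$ we have $W_g = 0$, so the linear forms of Section~2 detect nothing in $\A_{n, m}$. Between this range and that of Theorem~\ref{complete}, the inclusions (\ref{sandwich}) give explicit upper and lower bounds for the tautological ring. Proposition~\ref{invariants} shows that the bounds agree on classes that are symmetric in at least $2n - g - 2m$ factors. We do not know what happens for the other classes.

\subsection{\it Question} --- {\it For a very general curve of genus $g$, up to which codimension do the fold relations give all relations in the rings $\mathcal{R}(C^n, x_0)$?}

\end{document}
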